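# A sharp existence threshold for the regularised Dean–Kawasaki model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regularised inertial Dean–Kawasaki model is a stochastic damped wave equation for the density and momentum of $N$ weakly interacting particles of width $\epsilon$. On the $d$-dimensional torus, it is known to be well posed with high probability if $N\epsilon^\theta=1$ with $\theta>2d$. We show that, for overlapping particles, well-posedness is decided by the ratio $N\epsilon^d/\log(1/\epsilon)$, and we identify its critical value in every dimension. Above this value, a unique positive solution exists outside an event of exponentially small probability. Below it, with probability tending to one, no non-negative solution survives. The proof combines a change of measure, a two-scale formulation and geometric optics.

## 1 Introduction

The Dean–Kawasaki equation [11, 16] models density fluctuations in finite systems of Langevin particles. Its only solutions are the empirical measures of the particles themselves [17], so function-valued solutions require a regularisation, such as a spatial correlation of the noise [13].

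For inertial particles of width $\epsilon$, Cornalba, Shardlow and Zimmer [6, 7, 8] derived the *regularised Dean–Kawasaki model*
$$
\partial_t\rho=-\nabla\cdot j,\qquad
\partial_t j=-\gamma j-\frac{\sigma^2}{2\gamma}\nabla\rho-\rho\,\nabla W*\rho+\frac{\sigma}{\sqrt N}\sqrt\rho\,\xi_\epsilon .\tag{1.1}
$$
This system has no maximum principle, and simulations do produce negative densities [5]. Its solution theory is therefore of high-probability type. The main result of [7] (Theorem 4.4 there) gives existence and uniqueness for $d=1$ and $N\epsilon^\theta=1$, with $\theta$ large enough. The best result known to us is [8, Theorem 1.1], which covers every $d$ and $\theta>2d$. Both proofs make the noise small in a Sobolev space that embeds in the continuous functions. The exponent $2d$ is optimal for that method [8, Remark 1.2], and the range $\theta\le 2d$ is left open there.

In this paper we locate the threshold. Set
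$$
L:=\log(1/\epsilon),\qquad n:=N/w_{\sqrt2\epsilon}(0)\sim(4\pi)^{d/2}N\epsilon^d,
$$
where $w_{\sqrt2\epsilon}$ is the covariance kernel of $\xi_\epsilon$. Our main result, Theorem 4.4, concerns an explicit constant $\Lambda(T)\in(0,\infty)$. As $\epsilon\to0$ with $N\epsilon^d$ bounded below, the probability that (1.1) has a positive solution on $[0,T]$

- tends to one if $\liminf n/L>\Lambda(T)$;
- tends to zero if $\limsup n/L<\Lambda(T)$.

In particular, high-probability existence and uniqueness hold for every $\theta>d$ and fail for $\theta=d$.

For approximations of the overdamped equation, exponential bounds on the negative part of the density are found in [4, 10], and the condition $N\epsilon^d\gtrsim\log(1/\epsilon)$ appears in [10]. Those equations are parabolic. For $d\ge2$, the wave propagator in (1.1) is not bounded on $L^\infty$, and a different approach is needed. Moreover, at the threshold the fluctuations are not small in the uniform norm.

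### 1.1 The model and its critical constant

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $\gamma,\sigma>0$, $c:=\sigma/\sqrt{2\gamma}$, $W\in C^1(\mathbb T^d)$ and $s>d/2$. The $d$ components of $\xi_\epsilon$ are independent and white in time. Their spatial covariance $w_{\sqrt2\epsilon}$ is the probability density proportional to $\exp\{-\epsilon^{-2}\sum_i\sin^2(x_i/2)\}$.

**Assumption 1.1.** The initial datum $X_0=(\rho_0,j_0)\in H^s$ is deterministic. The noise-free version of (1.1) has a mild solution $\bar X=(\bar\rho,\bar\jmath)\in C([0,T];H^s)$ with $\bar\rho>0$. The number $N=N(\epsilon)$ satisfies $\liminf_{\epsilon\to0}N\epsilon^d>0$.

The coefficients of (1.1) are Lipschitz on each closed convex set $\{\min\rho\ge1/k,\ \|X\|_{H^s}\le k\}$. By localisation and [9, Chapter 7], there is a unique $H^s$-valued mild solution $X=(\rho,j)$ up to the *lifetime*
$$
\tau:=\lim_{k\to\infty}\tau_k,\qquad \tau_k:=\inf\{t:\min\rho(t)\le1/k\text{ or }\|X(t)\|_{H^s}\ge k\}.
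$$

Put $b:=\nabla W*\bar\rho$ and, for a unit vector $\omega$, put $\alpha_\omega:=\frac12(\gamma+\omega\cdot b/c)$. For $E\ge0$ we define a *depletion profile* $D(x,t;E)$ as follows.

*The case $d\ge2$.* With $d\omega$ the uniform probability on the unit sphere, let
$$
a_\omega(x;t,r):=\sqrt{\bar\rho(x-c(t-r)\omega,r)}\,\exp\Big\{-\int_r^t\alpha_\omega(x-c(t-r')\omega,r')\,dr'\Big\},
$$
$$
\Sigma(x,t):=\gamma\int_0^t\!\!\int a_\omega(x;t,r)^2\,d\omega\,dr,\qquad D(x,t;E):=\sqrt{2(d+1)E\,\Sigma(x,t)} .
$$

*The case $d=1$.* Evaluate $\bar\rho$ and $\alpha_\pm:=\alpha_{\pm1}$ along the characteristic $r\mapsto(x\mp c(t-r),r)$. A path $y\in H^1(0,t)$ is *admissible* if $y(0)=0$ and $\bar\rho+y>0$ on $[0,t]$. Its *action* is
$$
J_\pm(y):=\frac1\gamma\int_0^t\frac{(\dot y+\alpha_\pm y)^2}{\bar\rho+y}\,dr .
$$
We set $D_\pm(x,t;E):=\sup\{-y(t):y\text{ admissible},\ J_\pm(y)\le E\}$ and $D:=D_++D_-$.

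In both cases, the critical constant $\Lambda=\Lambda(T)$ is given by
$$
1/\Lambda:=\sup\{E:\ D(\cdot,\cdot\,;E)<\bar\rho\ \text{ on }\mathbb T^d\times[0,T]\}.\tag{1.2}
$$
For $d\ge2$, this reads $\Lambda=2(d+1)\max\Sigma/\bar\rho^{\,2}$.

### 1.2 Outline of the paper

Section 2 collects the tools. Subsection 2.1 treats the profile $D$. Subsection 2.2 reduces exponential estimates to convergence in probability under a change of measure. This uses Föllmer's drift [14, 19], in the spirit of [3]. Subsection 2.3 introduces a truncated system and a coupling of the type used in [12]. For $d\ge2$, we separate the slow and fast space variables, as is done in homogenisation [20] and nonlinear geometric optics [15]. The system then becomes stationary in the fast variable, so that energy estimates yield pointwise moment bounds.

Section 3 describes the fluctuations of the truncated system. For $d\ge2$, dispersion makes them uniformly close to a Gaussian field, even where they are of order one (Proposition 3.4). For $d=1$ there is no dispersion, and large fluctuations follow a nonlinear controlled equation along characteristics (Proposition 3.6).

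Section 4 returns to (1.1). To prove non-existence, we must pass through the singularity of the square root. We select a time by which the truncated density has become negative, but has been small only on a space-time set of measure $o(\epsilon^d)$. An $L^2$-comparison then rules out non-negative solutions.

## 2 Preliminary results

All limits are taken as $\epsilon\to0$, all estimates are for $\epsilon$ small enough, and constants never depend on $\epsilon$. We put $s_0:=\frac14\min\{1,s-d/2\}$. We use the following standard facts.

**(F1)** [2, Section 2.8]. We have $\|ff'\|_{H^s}\le C(\|f\|_\infty\|f'\|_{H^s}+\|f'\|_\infty\|f\|_{H^s})$. For smooth $h$, we have $\|h(f)\|_{H^s}\le C(h,\|f\|_\infty)(1+\|f\|_{H^s})$. Hence $f\mapsto h(f)$ is smooth on $H^s$, with derivatives bounded on bounded sets.

**(F2)** (Dudley and Borell–TIS inequalities [1]). If a continuous centred Gaussian field $Y$ on a unit cube satisfies $\mathbb E|Y(p)-Y(p')|^2\le v|p-p'|^{2s_0}$, then $\mathbb P(\sup Y>C\sqrt v+u)\le\exp\{-u^2/(2\sup\operatorname{Var}Y)\}$ for $u>0$.

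**(F3)** (Slepian's inequality [1]). Fix $\eta\in(0,1)$. The maximum of $k$ jointly Gaussian standard variables with correlations at most $\eta$ exceeds $(1-\eta)\sqrt{2\log k}$ with probability tending to one as $k\to\infty$.

**(F4)** (Stationary phase [21, Chapter VIII]). For $\varphi\in C_c^\infty(\mathbb R^d\setminus\{0\})$, the integral $\int\varphi(\xi)e^{\mathrm i(y\cdot\xi-t|\xi|)}d\xi$ is $O((1+|y|+|t|)^{-(d-1)/2})$. For $|y|\ge2|t|$, it is $O(|y|^{-q})$ for every $q$.

### 2.1 Properties of the depletion profile

**Lemma 2.1.** *The following statements hold.*

(a) *The functions $D$ and $D_\pm$ are continuous in $(x,t)$, concave and non-decreasing in $E$, and at most $C\sqrt{tE}$.*

(b) *If $d\ge2$, then $D\ge C^{-1}\sqrt{tE}$. If $d=1$, then $D_\pm\ge\min\{\bar\rho-\eta,\ C_\eta^{-1}\sqrt{tE}\}$ for every $\eta>0$.*

(c) *We have $0<\Lambda<\infty$. The maximum of $D/\bar\rho$ over $\mathbb T^d\times[0,T]$ is less than one if $E<1/\Lambda$, and greater than one if $E>1/\Lambda$.*

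*Proof.* The case $d\ge2$ is immediate, so let $d=1$.

(a) The action is convex and vanishes at $y=0$, which gives concavity. If $y(t)<0$, then $\bar\rho+y\le\max\bar\rho$ on the last interval where $y<0$. On that interval $\int(\dot y+\alpha_\pm y)^2\le CE$, and so $-y(t)\le C\sqrt{tE}$.

For continuity, let $J_\pm(y)\le E$ and $\theta\in(0,1)$. The path $z=\theta y$ satisfies $\bar\rho+z\ge(1-\theta)\bar\rho$ and solves $\dot z=-\alpha_\pm z+\sqrt{\gamma(\bar\rho+z)}\,f$ with $\|f\|_{L^2}^2\le E$. Extend $f$ by zero and solve the same equation along the characteristic through $(x',t')$. The square root is Lipschitz away from zero, so Gronwall's inequality gives $D_\pm(x',t';E)\ge\theta D_\pm(x,t;E)-o(1)$, uniformly as $|x-x'|+|t-t'|\to0$. Now exchange the two points and let $\theta\to1$.

(b) Choose $t_0\in(0,T]$ such that $\bar\rho$ varies by at most $\eta/2$ along characteristics in time $t_0$. Given $0\le a\le\bar\rho(x,t)-\eta$, let $y$ vanish until time $t-tt_0/T$ and then decrease linearly to $-a$. This path is admissible, with action at most $C_\eta^2a^2/t$.

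(c) Only the last claim does not follow at once from (a) and (b). Take $1/\Lambda<E'<E$ and a point where $D(E')\ge\bar\rho$. There $t>0$, so $D$ has limit at least $2\bar\rho$ as its last argument tends to infinity. Concavity forces $D(E)>\bar\rho$. ∎

### 2.2 Rare events and tilted measures

Write $w_{\sqrt2\epsilon}(x)/w_{\sqrt2\epsilon}(0)=\sum_{k\in\mathbb Z^d}p_ke^{\mathrm ik\cdot x}$, so that $p_k\ge0$ and $\sum p_k=1$. Substituting $x=\epsilon y$ in the formula for $p_k$, and using integration by parts and dominated convergence, we find
$$
p_k\le C_q\,\epsilon^d(1+|\epsilon k|)^{-q}\ \text{ for all }q,\qquad \sup_k\big|\epsilon^{-d}p_k-\pi^{-d/2}e^{-|\epsilon k|^2}\big|\to0.\tag{2.1}
$$
Let $(e_i)$ enumerate the fields $\sqrt{p_k}\cos(k\cdot x)\mathbf e$ and $\sqrt{p_k}\sin(k\cdot x)\mathbf e$, where $\mathbf e$ runs through the standard basis of $\mathbb R^d$. We realise the noise as
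$$
N^{-1/2}\xi_\epsilon=n^{-1/2}\dot B,\qquad B=\sum_ie_i\beta_i,
$$
with independent Brownian motions $\beta_i$. Until Section 4 we use the filtration of $\beta=(\beta_i)$, on a time interval $[0,T_\epsilon]$ of the following kind.

**Assumption 2.2.** We have $(CL)^{-1}\le T_\epsilon\le T$ and $\ell:=n/T_\epsilon\ge L/C$.

A family of random variables $Y_\epsilon$ is *negligible* if, for all $\eta,\kappa>0$, we have $\mathbb P(|Y_\epsilon|>\eta)\le e^{-\kappa\ell}$ for small $\epsilon$.

A *tilt* is a probability $\mathbb Q\sim\mathbb P$, together with a progressively measurable process $g=(g_i)$, such that the $\tilde\beta_i:=\beta_i-\int_0^\cdot g_i\,dr$ are independent $\mathbb Q$-Brownian motions. Its *cost* is the random variable $\frac12\int_0^{T_\epsilon}|g|^2dr$, where $|g|^2=\sum g_i^2$. We write $\mathsf g:=\sum g_ie_i$.

The letter $I$ always denotes a deterministic level with $I\asymp\ell$. We let $\varsigma$ be the minimum of $T_\epsilon$ and the first time at which $\frac12\int_0^t|g|^2dr=I$. We write $Y_\epsilon=o_I(1)$ if $\mathbb Q(|Y_\epsilon|>\eta,\ \text{cost}<I)\to0$ for every $\eta>0$ and every family of tilts.

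**Lemma 2.3.** *Let $\mathcal E_\epsilon$ be events such that $\mathbb Q(\mathcal E_\epsilon,\ \mathrm{cost}<I)\to0$ for every family of tilts. Then $\mathbb P(\mathcal E_\epsilon)\le e^{-\theta I}$ for each $\theta\in(0,1)$ and small $\epsilon$. In particular, $Y_\epsilon$ is negligible if $Y_\epsilon=o_{\kappa\ell}(1)$ for all $\kappa>0$.*

*Proof.* Suppose that $\mathbb P(\mathcal E_\epsilon)>e^{-\theta I}$ along a sequence, and set $\mathbb Q:=(1-\epsilon)\mathbb P(\cdot\,|\,\mathcal E_\epsilon)+\epsilon\mathbb P$. Its density process $\mathcal Z$ takes values in $[\epsilon,e^{\theta I}]$. By martingale representation, $d\mathcal Z=\mathcal Z\,g\cdot d\beta$ with $g$ square integrable. Girsanov's theorem shows that $(\mathbb Q,g)$ is a tilt, and that
$$
\mathbb E_{\mathbb Q}[\text{cost}]=\mathbb E_{\mathbb Q}\log\mathcal Z_{T_\epsilon}\le\theta I.
$$
Markov's inequality gives $\mathbb Q(\mathcal E_\epsilon,\ \text{cost}<I)\ge1-\epsilon-\theta$, a contradiction. ∎

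When the events depend on a parameter, such as a point $(x,t)$, we allow the parameter to vary with $\epsilon$. The conclusion is then uniform in the parameter.

### 2.3 A truncated system

Fix $0<\delta<\min\bar\rho$ and $M>\max\bar\rho$. Let $h\in C_c^\infty(\mathbb R)$ be non-negative and equal to the square root on $[\delta,M]$. We define a Hilbert space $(\mathcal H,\|\cdot\|)$, a uniform norm $\|\cdot\|_*$ and a noise coefficient $\Phi_t$. The same notation is used for vector-valued functions.

*For $d=1$*, we take $\mathcal H=L^2$, $\|\cdot\|_*=\|\cdot\|_\infty$ and $\Phi_t(U)=h(\bar\rho(t)+U)$.

*For $d\ge2$*, we take $\mathcal H=H^{d+1}(\mathbb T^d_x;H^s(\mathbb T^d_z))$. The noise is a function of $x$, while $\bar\rho$ and $b$ are functions of $z$. We interpret $\nabla$ as $\nabla_x+\nabla_z$, and $\nabla W*U$ as $\int\nabla W(y)U(x-y,z-y)\,dy$. Let $\chi_\epsilon$ be the periodisation of $\exp\{-\sqrt{1+|x/\epsilon|^2}\}$, normalised to have integral one. Then $|(\epsilon\partial)^m\chi_\epsilon|\le C_m\chi_\epsilon$ for each multi-index $m$. Set
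$$
|U|_x^2:=\sum_{|m|\le d+1}\int\chi_\epsilon(x-y)\,\|(\epsilon\partial_y)^mU(y,\cdot)\|_{H^s}^2\,dy,
$$
$$
\|U\|^2:=(2\pi)^{-d}\int|U|_x^2\,dx,\qquad\|U\|_*:=\sup_x|U|_x .
$$
We have
$$
\|U\|\le\|U\|_*\le C\epsilon^{-d/2}\|U\|,\qquad |U|_x\le C|U|_{x'}\ \text{ if }|x-x'|\le\epsilon.\tag{2.2}
$$
With $\phi\in C_c^\infty(\mathbb R)$ equal to one on $[0,M^2]$, we put
$$
\Phi_t(U):=\sqrt{\bar\rho}+\phi(|U|_x^2)\{h(\bar\rho+U)-\sqrt{\bar\rho}\}.
$$

**Lemma 2.4.** *In every dimension, $\|\Phi_t(U)\|_*\le C$, and $\Phi_t$ is $C$-Lipschitz for each of the norms $\|\cdot\|$ and $\|\cdot\|_*$. Moreover,*
$$
\|FF'\|\le C\|F\|_*\|F'\|,\qquad\|\nabla W*F\|_*\le C\|F\|,\tag{2.3}
$$
$$
\sum_i\|Fe_i\|^2\le C\|F\|^2,\qquad\|F\mathsf g\|\le C\epsilon^{d/2}\|F\|_*\,|g|.\tag{2.4}
$$

*Proof.* By (2.1), $\sum_i\|e_i\|_*^2\le C$ and $\|\mathsf g\|\le C\epsilon^{d/2}|g|$. Hence (2.4) follows from (2.3). The other claims are clear for $d=1$, so let $d\ge2$.

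Let $[U]_x$ be the norm of $y\mapsto U(x+\epsilon y,\cdot)$ in $H^{d+1}(\{|y|<1\};H^s)$. Then
$$
[U]_x\le C|U|_x,\qquad|U|_x^2\le C\int\chi_\epsilon(x-y)[U]_y^2\,dy.\tag{2.5}
$$
By Sobolev embedding, $[U]_x$ controls the derivatives in $y$ of order at most $(d+1)/2$ uniformly. In the Leibniz and Faà di Bruno formulae, at most one factor has higher order. By (F1), we get $[FF']_x\le C[F]_x[F']_x$, and $U\mapsto h(\bar\rho+U)$ is bounded and Lipschitz for $[\,\cdot\,]_x$ on bounded sets. Together with (2.5) and the bound $|\nabla W*F|_x\le C\int|F|_y\,dy$, this proves (2.3).

By (2.5), it remains to show that
$$
[\Phi_t(U)]_x\le C,\qquad[\Phi_t(U)-\Phi_t(U')]_x\le C|U-U'|_x.
$$
By (2.2), there is $C_0$ such that the cut-off factor vanishes on the $\epsilon$-ball about $x$ whenever $|U|_x>C_0$. On the set $\{|U|_x\le C_0+2\}$, all $\epsilon$-scaled derivatives of this factor on the ball are bounded, and Lipschitz in $U$ for $|\cdot|_x$, because they fall on $\chi_\epsilon$. This gives the first bound. It also gives the second when $|U-U'|_x\le1$. Otherwise, the second bound follows from the first. ∎

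Let $U^\flat$ be the radial retraction of $U$ onto the ball $\{\|U\|\le L^{-1/4}\}$. For $\mathbf U=(U,V)$, define
$$
A\mathbf U:=-c(\nabla\cdot V,\nabla U),\qquad\mathcal L_t\mathbf U:=-\big(0,\ \gamma V+c^{-1}bU+c^{-1}\bar\rho\,\nabla W*U\big),
$$
and $\mathcal N(U):=-c^{-1}U^\flat\,\nabla W*U^\flat$. By (2.3), $\mathcal N$ is $CL^{-1/4}$-Lipschitz on $\mathcal H$.

The operator $A$ is skew-adjoint, and $\mathcal L_t$ is uniformly bounded. Hence $A+\mathcal L_t$ generates a propagator $S(t,r)=S(t,0)S(r,0)^{-1}$ whose two factors are uniformly bounded. The Burkholder–Davis–Gundy (BDG) inequality therefore applies to stochastic convolutions.

With $\mu:=\sqrt{2\gamma/n}$, the *truncated system* is
$$
\mathbf U(t)=\int_0^tS(t,r)(0,\mathcal N(U))\,dr+\mu\int_0^tS(t,r)(0,\Phi_r(U)\,dB).\tag{2.6}
$$
Its coefficients are globally Lipschitz, so it has a unique continuous solution. We will often use the identity $\mu^2T_\epsilon=2\gamma/\ell$. Given a tilt, a tilde marks the process driven by $\tilde\beta$. Its law under $\mathbb Q$ is that of the original process under $\mathbb P$.

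**Lemma 2.5.** *The following statements hold.*

(a) $\mathbb E\sup_{t\le T_\epsilon}\|\mathbf U\|^4\le C\ell^{-2}$.

(b) *For every tilt,* $\mathbb E_{\mathbb Q}\sup_{t\le\varsigma}\|\mathbf U-\tilde{\mathbf U}\|^2\le C\epsilon^d$.

(c) $L^{1/4}\sup_{t\le T_\epsilon}\|\mathbf U\|$ *is negligible.*

(d) *If $d=1$, then $\mathbf U$ is continuous in $H^{1/2+s_0}\subset C^{s_0}$, and* $\mathbb E\sup_{t\le T_\epsilon}\|\mathbf U\|^2_{H^{1/2+s_0}}\le C\epsilon^{-2}$.

*Proof.* Part (a) follows from Lemma 2.4 and the BDG and Gronwall inequalities.

For (b), write $dB=d\tilde B+\mathsf g\,dr$. For $t\le\varsigma$, (2.4) gives
$$
\mu\int_0^t\|\Phi_r(U)\mathsf g\|\,dr\le C\epsilon^{d/2}\mu\sqrt{T_\epsilon I}\le C\epsilon^{d/2}.
$$
The other terms in the equation for $\mathbf U-\tilde{\mathbf U}$ are handled by the BDG and Gronwall inequalities. Part (c) follows from (a), (b) and Lemma 2.3.

For (d), the coefficients are locally Lipschitz on $H^{1/2+s_0}$. With $\Delta_yf:=f(\cdot+y)-f$, we have $\|\Delta_y\mathcal N(U)\|\le C\|\Delta_yU\|$ and
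$$
\|\Delta_y(\Phi_t(U)e_i)\|\le C(\|\Delta_yU\|+\|\Delta_y\bar\rho\|)\|e_i\|_\infty+C\|\Delta_ye_i\|.
$$
Since $\sum\|e_i\|^2_{H^1}\le C\epsilon^{-2}$, the characterisation of $H^{1/2+s_0}$ by differences bounds the squared norms of both coefficients by $C(\|U\|^2_{H^{1/2+s_0}}+\epsilon^{-2})$. The BDG and Gronwall inequalities complete the proof. ∎

We now set $\hat X=(\hat\rho,\hat\jmath):=(\bar\rho+U,\bar\jmath+cV)$. For $d\ge2$, the right-hand side is restricted to the diagonal $z=x$. This restriction maps $\mathcal H$ boundedly into $L^2$ and respects products. It also intertwines $e^{tA}$ and the convolution with their one-variable versions, as one checks on Fourier modes. Consequently, $\hat X$ is an $L^2$-valued mild solution of (1.1), with $h$ in place of the square root, up to
$$
\hat\tau:=\inf\{t\le T_\epsilon:\ \|U\|\ge L^{-1/4},\text{ or }\|U\|_*\ge M,\text{ or }\|\hat\rho\|_\infty\ge M\},
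$$
where $\inf\emptyset=\infty$. For $d\ge2$, Sobolev embedding also gives
$$
|U(x,x)|\le C\|U\|_*,\qquad|U(x,x)-U(x',x')|\le C\|U\|_*\,(|x-x'|/\epsilon)^{s_0}.\tag{2.7}
$$

## 3 Evolution of the fluctuations

### 3.1 The linear fluctuation field for $d\ge2$

Define the Gaussian process
$$
\mathbf G(t):=\mu\int_0^tS(t,r)(0,\sqrt{\bar\rho}\,dB).
$$
It does not depend on $\delta$ or $M$, and it obeys the bound in Lemma 2.5(a). Let $G$ be its first component, and let $\mathcal G(x,t):=G(x,x,t)$.

The propagator commutes with translations in $x$. Hence the first component of $S(t,r)(0,\sqrt{\bar\rho(r)}\,e^{\mathrm ik\cdot x}\mathbf e)$ has the form $e^{\mathrm ik\cdot x}F_{k,\mathbf e}(z;t,r)$, with $F_{k,\mathbf e}$ uniformly bounded in $H^s$. The next lemma is a version of Lax's geometric optics construction [18].

**Lemma 3.1.** *Let $\omega=k/|k|$. As $|k|\to\infty$, uniformly in $0\le r\le t\le T$,*
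$$
F_{k,\mathbf e}=\tfrac12(\omega\cdot\mathbf e)\big\{e^{-\mathrm ic|k|(t-r)}a_\omega-e^{\mathrm ic|k|(t-r)}a_{-\omega}\big\}+o(1)\quad\text{in }H^s.
$$

*Proof.* Let $P_{\pm1}$ be the orthogonal projections of $\mathbb C^{1+d}$ onto $(1,\pm\omega)$, and let $P_0:=\mathrm{Id}-P_1-P_{-1}$. On the mode $e^{\mathrm i(k\cdot x+l\cdot z)}$, the operator $A$ has eigenvalues $-\mathrm i\nu c|k+l|$, with $\nu\in\{-1,0,1\}$. For fixed $l$, its eigenprojections are $P_\nu+o(1)$, and $|k+l|=|k|+\omega\cdot l+o(1)$. The Fourier coefficient of $\nabla W$ at $k+l$ tends to zero.

We drop the factor $e^{\mathrm ik\cdot x}$. Uniformly for $t\le T$ and for $f$ in compact subsets of $H^s$, we obtain
$$
e^{tA}f=\sum_\nu e^{-\mathrm i\nu c|k|t}P_\nu f(\cdot-\nu ct\omega)+o(1),\qquad\mathcal L_tf=\mathcal L^0_tf+o(1),
$$
where $\mathcal L^0_t(U,V):=-(0,\gamma V+c^{-1}bU)$.

Let $\psi_\nu$ solve $(\partial_t+\nu c\,\omega\cdot\nabla_z)\psi_\nu=P_\nu\mathcal L^0_t\psi_\nu$, with $\psi_\nu(r)=P_\nu(0,\sqrt{\bar\rho(r)}\mathbf e)$. These functions are continuous in $(\omega,t,r)$ with values in $H^s$, so they range in a compact set. Since $P_{\pm1}\mathcal L^0P_{\pm1}=-\alpha_{\pm\omega}P_{\pm1}$, we have
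$$
\psi_{\pm1}=\pm\tfrac12(\omega\cdot\mathbf e)\,a_{\pm\omega}\,(1,\pm\omega).
$$
The first component of $\psi_0$ vanishes.

Insert $\sum_\nu e^{-\mathrm i\nu c|k|(t-r)}\psi_\nu(t)$ into Duhamel's formula for $A+\mathcal L_t$. Up to $o(1)$ and unimodular factors, the residual consists of the integrals
$$
\int_r^te^{\mathrm i(\nu-\nu')c|k|r'}\,[P_\nu\mathcal L^0_{r'}\psi_{\nu'}(r')](\cdot-\nu c(t-r')\omega)\,dr',\qquad\nu\ne\nu'.
$$
Their amplitudes are bounded and equicontinuous in $r'$, so they vanish uniformly by the Riemann–Lebesgue lemma. Gronwall's inequality finishes the proof. ∎

For $|m|\le d+1$ and real $f$ with $\|f\|_{H^s}\le1$, write $G^m(x,t;f):=\langle(\epsilon\partial_x)^mG(x,\cdot,t),f\rangle_{H^s}$.

**Lemma 3.2.** *Let $t,t'\le T_\epsilon$ and $\varrho:=(|x-x'|+|t-t'|)/\epsilon$. The following statements hold uniformly in all parameters.*

(a) $\operatorname{Var}\mathcal G(x,t)=\Sigma(x,t)/n+o(1/\ell)$.

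(b) *The covariance of $G^m(x,t;f)$ and $G^m(x',t';f')$ has modulus at most $C/\ell$. For each $\eta>0$ there is $K$ such that this modulus is at most $\eta/\ell$ whenever $\varrho\ge K$.*

(c) $\mathbb E|\mathcal G(x,t)-\mathcal G(x',t')|^2\le C\varrho^{2s_0}/\ell$.

*Proof.* By the Itô isometry, the covariance in (b) equals
$$
\mu^2\operatorname{Re}\sum_{k,\mathbf e}p_k(\epsilon k)^{2m}e^{\mathrm ik\cdot(x-x')}\int_0^{t\wedge t'}\langle F_{k,\mathbf e}(t,r),f\rangle\overline{\langle F_{k,\mathbf e}(t',r),f'\rangle}\,dr .
$$
This is $O(1/\ell)$, and the modes $|k|\le\epsilon^{-1/2}$ contribute $o(1/\ell)$. For the other modes we use Lemma 3.1. The mixed terms contain $e^{\pm2\mathrm ic|k|r}$ times an equicontinuous amplitude. Their integrals are $o(T_\epsilon)$, because $|k|T_\epsilon\to\infty$. The covariance is therefore
$$
\frac{\gamma}{2\ell}\operatorname{Re}\sum_\pm\sum_{k\ne0}p_k(\epsilon k)^{2m}\,\Psi(\pm k/|k|)\,e^{\mathrm ik\cdot(x-x')\mp\mathrm ic|k|(t-t')}+o(1/\ell),\tag{3.1}
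$$
where
$$
\Psi(\omega):=T_\epsilon^{-1}\int_0^{t\wedge t'}\langle a_\omega(t,r),f\rangle\langle a_\omega(t',r),f'\rangle\,dr.
$$
Point evaluation is bounded on $H^s$, and the limiting density in (2.1) is isotropic. Thus (3.1) gives (a).

The functions $\Psi$ form a bounded equicontinuous family. By (2.1) and the Arzelà–Ascoli theorem, we may replace $p_k(\epsilon k)^{2m}\Psi(\pm k/|k|)$ with $\epsilon^d\varphi(\epsilon k)$, up to any prescribed total error, where $\varphi$ belongs to a finite subset of $C_c^\infty(\mathbb R^d\setminus\{0\})$. Poisson summation turns the resulting sum over $k$ into
$$
\sum_{l\in\mathbb Z^d}\int\varphi(\xi)\,e^{\mathrm i\{\xi\cdot(x-x'+2\pi l)\mp c|\xi|(t-t')\}/\epsilon}\,d\xi .
$$
We apply the first bound in (F4) to the boundedly many terms with $|x-x'+2\pi l|\le2cT+1$, and the second bound to the rest. The sum is at most $C_\varphi(1+\varrho)^{-(d-1)/2}$, which proves (b).

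For (c), we may assume $\varrho\le1$. We have $\|\partial_tF_{k,\mathbf e}\|_{H^{s-1}}\le C(1+|k|)$. By interpolation and Sobolev embedding, $e^{\mathrm ik\cdot x}F_{k,\mathbf e}(x;t,r)$ is $s_0$-Hölder in $(x,t)$, with constant $C(1+|k|)^{s_0}$. The noise between $t$ and $t'$ adds a variance of at most $C\mu^2|t-t'|\le C\varrho/\ell$. We conclude by the Itô isometry and (2.1). ∎

We deduce that the response to a control of cost $O(\ell)$ is small at most times. The proof is the usual duality argument for Strichartz estimates [22].

**Lemma 3.3.** *For deterministic $g$, let $\Gamma_g(t)$ be the first component of $\mu\int_0^tS(t,r)(0,\sqrt{\bar\rho}\,\mathsf g)\,dr$. Uniformly in $g$,*
$$
\frac1{T_\epsilon}\int_0^{T_\epsilon}\|\Gamma_g(t)\|_*^2\,dt\le\frac{o(1)}\ell\int_0^{T_\epsilon}|g|^2\,dr .
$$

*Proof.* Fix $m$ and measurable maps $t\mapsto x_t$ and $t\mapsto f_t$, with $\|f_t\|_{H^s}\le1$. Write $G^m(x_t,t;f_t)=\int\psi_t\cdot d\beta$. Then $\langle(\epsilon\partial_x)^m\Gamma_g(x_t,\cdot,t),f_t\rangle=\langle g,\psi_t\rangle$, and $\langle\psi_t,\psi_{t'}\rangle$ is the covariance in Lemma 3.2(b). Schur's test gives
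$$
\int_0^{T_\epsilon}\langle g,\psi_t\rangle^2dt\le\|g\|_{L^2}^2\sup_t\int_0^{T_\epsilon}|\langle\psi_t,\psi_{t'}\rangle|\,dt'\le\|g\|_{L^2}^2\,\frac{CK\epsilon+\eta T_\epsilon}\ell .
$$
Optimise over $x_t$ and $f_t$, and sum over $m$. The claim follows, since $\epsilon/T_\epsilon\to0$ and $\eta$ is arbitrary. ∎

### 3.2 Gaussian approximation in the uniform norm

**Proposition 3.4.** *Let $d\ge2$.*

(a) *There is $M_0$, independent of $\delta$ and $M$, such that $\mathbb P(\sup_{t\le T_\epsilon}\|\mathbf G\|_*>M_0)\le e^{-\ell}$.*

(b) *For all $\delta$ and $M$, the variable $\sup_{t\le T_\epsilon}\|\mathbf U-\mathbf G\|_*$ is negligible.*

*Proof.* Put $\mathbf R:=\mathbf U-\mathbf G$. The coefficients of (2.6) commute with translations in $x$, so the law of $(\mathbf U,\mathbf G,B)$ is invariant under them. Lemma 2.5(a) then gives, for every $x$,
$$
\mathbb E|\mathbf Y(t)|_x^2=\mathbb E\|\mathbf Y(t)\|^2\le C/\ell,\qquad\mathbf Y\in\{\mathbf G,\mathbf R\}.\tag{3.2}
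$$

*Estimate at one point.* Fix $(x,t)$, a level $I$ and a tilt. We work on the event $\{\text{cost}<I\}$, where $\varsigma=T_\epsilon$. By (2.2) and (2.4),
$$
\Big\|\mu\int_0^tS(t,r)(0,F_r\mathsf g)\,dr\Big\|_*\le C\sqrt{I/\ell}\,\Big(\frac1{T_\epsilon}\int_0^t\|F_r\|_*^2\,dr\Big)^{1/2}.\tag{3.3}
$$
Taking $F=\sqrt{\bar\rho}$ and using (3.2) for $\tilde{\mathbf G}$, we get
$$
|\mathbf G(t)|_x\le C\sqrt{I/\ell}+o_I(1),\tag{3.4}
$$
with $C$ independent of $\delta$ and $M$.

Since $\Phi_r(0)=\sqrt{\bar\rho}$, we have $\mathbf R(t)=\tilde{\mathbf R}(t)+T_1+\dots+T_5$, where
$$
\begin{aligned}
T_1&:=\int_0^tS(t,r)(0,\mathcal N(U)-\mathcal N(\tilde U))\,dr,\\
T_2&:=\mu\int_0^tS(t,r)(0,[\Phi_r(U)-\Phi_r(\tilde U)]\,d\tilde B),\\
T_3&:=\mu\int_0^tS(t,r)(0,[\Phi_r(U)-\Phi_r(G)]\,\mathsf g)\,dr,\\
T_4&:=\mu\int_0^tS(t,r)(0,[\Phi_r(G)-\Phi_r(\tilde G)]\,\mathsf g)\,dr,\\
T_5&:=\mu\int_0^tS(t,r)(0,[\Phi_r(\tilde G)-\Phi_r(0)]\,\mathsf g)\,dr.
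\end{aligned}
$$
By (3.2), $|\tilde{\mathbf R}(t)|_x=o_I(1)$. We stop the integrands of $T_1$ and $T_2$ at $\varsigma$. Then (2.2) and Lemma 2.5(b) give
$$
\mathbb E_{\mathbb Q}\big[\|T_1\|_*^2+\|T_2\|_*^2\big]\le C\epsilon^{-d}(L^{-1/2}+\ell^{-1})\,\epsilon^d\to0 .
$$
As $G-\tilde G=\Gamma_g$ pathwise, (3.3) and Lemmas 2.4 and 3.3 show that $\|T_4\|_*=o_I(1)$.

For $T_5$, the Cauchy–Schwarz inequality gives $|T_5|_x^2\le2I\mu^2\Theta(x)$, where
$$
\Theta(x):=\int_0^t\sum_i\big|S(t,r)(0,[\Phi_r(\tilde G)-\Phi_r(0)]e_i)\big|_x^2\,dr .
$$
By the Itô isometry, $\mathbb E_{\mathbb Q}\Theta(x)$ is the second moment, in the norm $|\cdot|_x$, of a stochastic convolution that is stationary in $x$. It therefore equals its average over $x$. By (2.4) and (3.2), this average is at most $CT_\epsilon/\ell$. Thus $\mathbb E_{\mathbb Q}[2I\mu^2\Theta(x)]\le C/\ell$, and $|T_5|_x=o_I(1)$.

Finally, we apply (3.3) to $T_3$ and obtain
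$$
|\mathbf R(t)|_x\le C\sqrt{I/\ell}\,\Big(\frac1{T_\epsilon}\int_0^t\|\mathbf R\|_*^2\,dr\Big)^{1/2}+o_I(1).\tag{3.5}
$$
Fix $\eta>0$. By Lemma 2.3, inequalities (3.4) and (3.5) hold with $\eta$ in place of $o_I(1)$, outside an event of $\mathbb P$-probability at most $e^{-I/2}$. This is uniform in $(x,t)$.

*Passage to all points.* Integration by parts and the bound $|\nabla\chi_\epsilon|\le C\chi_\epsilon/\epsilon$ give $\frac d{dt}|e^{tA}\mathbf Y|_x^2\le C\epsilon^{-1}|e^{tA}\mathbf Y|_x^2$ for smooth $\mathbf Y$. Hence $e^{tA}$ is uniformly bounded for $\|\cdot\|_*$ when $0\le t\le\epsilon$.

Fix $\kappa>0$, and let $t_i:=i\Delta$ with $\Delta:=e^{-\kappa_1\ell}$. For $\mathbf Y\in\{\mathbf G,\mathbf R\}$, Lemma 2.5(a) and the BDG inequality yield
$$
\mathbb E\sup_{t_i\le t\le t_{i+1}\wedge T_\epsilon}\|\mathbf Y(t)-e^{(t-t_i)A}\mathbf Y(t_i)\|^4\le C\Delta^2 .
$$
Let $\mathcal P$ be an $\epsilon$-net of $\mathbb T^d$ with $O(\epsilon^{-d})$ points. Provided $\Delta\le\epsilon$, (2.2) shows that, outside an event of probability $C\epsilon^{-2d-4}\Delta$,
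$$
\|\mathbf Y(t)\|_*\le C\max_{x\in\mathcal P}|\mathbf Y(t_i)|_x+\epsilon\qquad\text{for all }i\text{ and }t\in[t_i,t_{i+1}\wedge T_\epsilon].
$$
Since $L\le C\ell$, we can choose $\kappa_1$ so that $\Delta\le\epsilon$ and this probability is at most $e^{-\kappa\ell}$. We then choose $I/\ell$ so large that (3.4) and (3.5) hold at all points $(x,t_i)$ with $x\in\mathcal P$, outside a further event of probability $e^{-\kappa\ell}$. Neither choice depends on $\eta$, $\delta$ or $M$.

Taking $\kappa=2$ and $\eta=1$ proves (a). For (b), we have found that
$$
\|\mathbf R(t)\|_*^2\le C\eta^2+\frac{C_\kappa}{T_\epsilon}\int_0^t\|\mathbf R\|_*^2\,dr\qquad\text{for all }t\le T_\epsilon.
$$
Gronwall's inequality gives $\sup\|\mathbf R\|_*\le C'_\kappa\eta$, and $\eta$ is arbitrary. ∎

### 3.3 Travelling pulses for $d=1$

Let $U_\pm:=(U\pm V)/2$ and $Z_\pm(x,t):=U_\pm(x\pm ct,t)$, so that
$$
\hat\rho(x,t)=\bar\rho(x,t)+Z_+(x-ct,t)+Z_-(x+ct,t).\tag{3.6}
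$$
Since $\sum e_i^2=1$, each process $\beta^x_\pm:=\pm\sum_i\int_0^\cdot e_i(x\pm cr)\,d\beta_i$ is a standard Brownian motion. The group $e^{tA}$ translates $U_\pm$. By Lemma 2.5(d), we may evaluate (2.6) pointwise, and we get
$$
dZ_\pm=\{-\alpha_\pm Z_\pm+\alpha_\mp U_\mp\pm\mathcal R\}\,dt+\tfrac\mu2\,h(\bar\rho+Z_\pm+U_\mp)\,d\beta^x_\pm .\tag{3.7}
$$
Here the fields are evaluated at $(x\pm ct,t)$. The remainder $\mathcal R:=\frac12\{\mathcal N(U)-c^{-1}\bar\rho\,W'*U\}$ satisfies $|\mathcal R|\le C\|U\|+CL^{-1/4}|U|$.

For $f\in L^2(0,T_\epsilon)$, let $Y_\pm[x,f]$ solve, along the same characteristic,
$$
\dot y=-\alpha_\pm y+\tfrac\mu2\,h(\bar\rho+y)f,\qquad y(0)=0.\tag{3.8}
$$
For controls with $\|f\|_{L^2}^2=O(\ell)$, we have $\mu\int|f|=O(1)$. Gronwall's inequality then gives
$$
|Y_\pm[x,f](t)-Y_\pm[x',f'](t')|\le C\Big\{\frac{\|f-f'\|_{L^2}}{\sqrt\ell}+|x-x'|^{s_0}+\sqrt{\frac{|t-t'|}{T_\epsilon}}\Big\}.\tag{3.9}
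$$

**Lemma 3.5.** *Suppose that $D_\pm(\cdot,\cdot\,;I/n)<\bar\rho-\delta$ on $\mathbb T\times[0,T_\epsilon]$. There is $M_0$, independent of $\delta$ and $M$, with the following property. If $M>M_0+\max\bar\rho$, then the paths $Y_\pm[x,f]$ with $\frac12\|f\|_{L^2}^2\le I$ are exactly the admissible paths of action at most $I/n$, and they are bounded by $M_0$.*

*Proof.* An admissible path solves (3.8) with the square root in place of $h$, and its action is $\|f\|^2_{L^2}/(2n)$. If the action is at most $I/n$, Gronwall's inequality gives $|y|\le M_0$, and the hypothesis gives $\bar\rho+y>\delta$. Thus $\bar\rho+y$ stays in $(\delta,M)$, where $h$ is the square root.

Conversely, $Y_\pm[x,f]$ is admissible, with action at most $I/n$, up to and including the first time at which $\bar\rho+Y_\pm$ reaches $\delta$ or $M$. By the first part, there is no such time. ∎

Fix deterministic $\varphi_\pm$ in the unit ball of $L^2(0,T_\epsilon)$, and set $\zeta_\pm(x):=\int_0^{T_\epsilon}\varphi_\pm\,d\beta_\pm^x$. We call $x$ *$(I,\eta)$-regular* for the sign $\pm$ if there is $f$ with
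$$
\tfrac12\|f\|_{L^2}^2<I,\qquad\sup_{t\le T_\epsilon}|Z_\pm(x,t)-Y_\pm[x,f](t)|<\eta,\qquad|\zeta_\pm(x)-\langle f,\varphi_\pm\rangle|<\eta\sqrt\ell .
$$

**Proposition 3.6.** *Let $d=1$, and fix either sign.*

(a) *The supremum over $|x-x'|\le\epsilon/L$ of*
$$
\mathcal O(x,x'):=\sup_{t\le T_\epsilon}|Z_\pm(x,t)-Z_\pm(x',t)|+\ell^{-1/2}|\zeta_\pm(x)-\zeta_\pm(x')|
$$
*is negligible.*

(b) *Let $\eta>0$ and $\theta\in(0,1)$. Any given interval of length $\epsilon/L$ consists of $(I,\eta)$-regular points, except with probability at most $e^{-\theta I}$.*

*Proof.* We treat the sign $+$.

*Estimate on one characteristic.* Fix $x$ and a tilt. We first show that the counter-propagating wave is small on average, in the sense that
$$
\Xi^2:=\frac1{T_\epsilon}\int_0^{T_\epsilon}U_-(x+cr,r)^2\,dr=\frac1{T_\epsilon}\int_0^{T_\epsilon}Z_-(x+2cr,r)^2\,dr=o_I(1).\tag{3.10}
$$
Since $h$ is bounded, (3.7) and Gronwall's inequality give $\sup_{x,t}\mathbb E_{\mathbb Q}\tilde Z_\pm(x,t)^2\le C/\ell$. This settles (3.10) with $\tilde Z_-$ in place of $Z_-$.

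Next, subtract the equations for $Z_-$ and $\tilde Z_-$, apply Doob's inequality on each characteristic, and integrate in space. Lemma 2.5(b) and (2.4) give
$$
\mathbb E_{\mathbb Q}\int_{\mathbb T}\sup_{t\le\varsigma}|Z_--\tilde Z_-|^2(x',t)\,dx'\le C\epsilon .
$$
After the substitution $x'=x+2cr$, the difference contributes $O(\epsilon/T_\epsilon)$ in mean. This proves (3.10).

Under $\mathbb Q$, the process $\beta^x_+$ is a Brownian motion with drift $g^x(r):=\mathsf g(x+cr,r)$, and $|g^x|\le|g|$. The martingale term in (3.7) has quadratic variation at most $C/\ell$. On $\{\text{cost}<I\}$, the path $Y_+[x,g^x]$ is bounded, and $v:=|Z_+(x,\cdot)-Y_+[x,g^x]|$ satisfies
$$
v(t)\le C\int_0^t(1+\mu|g|)\big(v+|U_-(x+cr,r)|\big)\,dr+o_I(1),
$$
uniformly in $t$. The contribution of $U_-$ is at most $C\Xi$, and $\int(1+\mu|g|)\le C$. Moreover, $\zeta_+(x)-\langle g^x,\varphi_+\rangle$ is centred Gaussian under $\mathbb Q$, with variance at most one. Hence
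$$
\sup_t|Z_+(x,t)-Y_+[x,g^x](t)|+\ell^{-1/2}|\zeta_+(x)-\langle g^x,\varphi_+\rangle|=o_I(1).\tag{3.11}
$$

*Proof of* (a). By (2.1), $|g^x-g^{x'}|\le C|g|\,|x-x'|/\epsilon$. So (3.9), (3.11) and Lemma 2.3 show that $\mathcal O(x,x')$ is negligible, uniformly for $|x-x'|\le2\epsilon/L$. For any $\kappa_1$, the same holds for its maximum over such pairs in a grid of mesh $e^{-\kappa_1\ell}$.

We also have Lemma 2.5(d) and $\mathbb E\|\zeta_+\|^2_{H^1}\le C\epsilon^{-2}$. Outside an event of probability $C\epsilon^{-2}e^{-2\kappa\ell}$, the $C^{s_0}$-norms of $\zeta_+$ and of all $\mathbf U(t)$ are therefore at most $e^{\kappa\ell}$. Taking $\kappa$ arbitrarily large and $\kappa_1=2\kappa/s_0$ proves (a).

*Proof of* (b). Fix $\theta'\in(\theta,1)$. By (3.11) and Lemma 2.3, the midpoint of the interval is $(I,\eta/2)$-regular, except with probability $e^{-\theta'I}$. By (a) and (3.9), the same control serves the whole interval, outside an event of smaller probability. ∎

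## 4 The regularised model

By a *non-negative $L^2$-solution* up to a stopping time $\tau'$, we mean a continuous adapted $L^2$-valued process that starts from $X_0$, has $\rho\ge0$, and satisfies the mild form of (1.1) on $[0,\tau']$. Any filtration for which $\beta$ is a Brownian motion is allowed.

Let $\mathfrak m(t)$ be the Lebesgue measure of $\{(x,r):r\le t,\ \hat\rho(x,r)<\delta\}$.

**Lemma 4.1.** *Let $X$ be a non-negative $L^2$-solution up to $\tau'$. For each stopping time $\tau''\le\tau'\wedge\hat\tau\wedge T_\epsilon$,*
$$
\mathbb E\sup_{t\le\tau''}\|X-\hat X\|_{L^2}^2\le C\,\mathbb E\,\mathfrak m(\tau'').
$$

*Proof.* As in [7, Lemma 4.3], we use conservation of mass. The zero Fourier mode of $\rho$ is constant and $\rho\ge0$, so $\|\nabla W*\rho\|_\infty\le C$. Since $|\hat\rho|\le M$, it follows that
$$
\|\rho\,\nabla W*\rho-\hat\rho\,\nabla W*\hat\rho\|_{L^2}\le C\|\rho-\hat\rho\|_{L^2}.
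$$
Where $\hat\rho\ge\delta$, we have $|\sqrt\rho-h(\hat\rho)|\le\delta^{-1/2}|\rho-\hat\rho|$. Elsewhere, $\rho\le\delta+|\rho-\hat\rho|$. Therefore
$$
|\sqrt\rho-h(\hat\rho)|^2\le C|\rho-\hat\rho|^2+C\,\mathbf 1_{\{\hat\rho<\delta\}}.
$$
We have $\sum|e_i|^2=d$ and $\mu\le C$. After localising $\|X\|_{L^2}$, the BDG and Gronwall inequalities give the claim. ∎

**Proposition 4.2.** *Suppose that $\liminf n/L>\Lambda$, and let $T_\epsilon=T$. There are $\delta$, $M$ and $c_0>0$ such that, with probability at least $1-e^{-c_0n}$, we have $\hat\tau=\infty$ and $\hat\rho>\delta$ on $\mathbb T^d\times[0,T]$.*

*Proof.* Assumption 2.2 holds with $\ell=n/T$. The first condition in the definition of $\hat\tau$ is handled by Lemma 2.5(c).

*The case $d\ge2$.* Choose $\theta<1$ with $\theta\liminf n/L>\Lambda$. Cover $\mathbb T^d\times[0,T]$ by $Ce^{(d+1)L}$ cubes of side $\epsilon$. Lemma 3.2(a) gives
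$$
2(d+1)\,n\operatorname{Var}\mathcal G\le\Lambda\bar\rho^{\,2}+o(1).
$$
If $\delta$ is small, then (F2) and Lemma 3.2(c) show that $\bar\rho+\mathcal G>2\delta$ on a given cube, except with probability $e^{-\theta(d+1)n/\Lambda}$. The sum over all cubes is exponentially small in $n$. We take $M$ large in terms of $M_0$, and conclude by Proposition 3.4 and (2.7).

*The case $d=1$.* Choose $E<1/\Lambda$ and $\theta<1$ with $\limsup L/n<\theta E$. By Lemma 2.1, $D(\cdot,\cdot\,;E)\le\bar\rho-4\delta$ for some $\delta>0$. Let $I=nE$, $\varphi_\pm=0$ and $M>\max\bar\rho+2M_0+2\delta$.

By Proposition 3.6(b), all points are $(I,\delta)$-regular for both signs, except with probability $CLe^{L-\theta nE}$. In that case, (3.6) and Lemma 3.5 give $\hat\rho\ge2\delta$ and $|U|\le2M_0+2\delta$. ∎

**Proposition 4.3.** *Suppose that $\limsup n/L<\Lambda$. There are $T_\epsilon$ satisfying Assumption 2.2, and constants $\delta$ and $M$, such that with probability tending to one*
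$$
\hat\tau=\infty,\qquad\mathfrak m(T_\epsilon)<\epsilon^{d+1/10},\qquad\sup_{t\le T_\epsilon}\|\min\{\hat\rho(t),0\}\|^2_{L^2}\ge\epsilon^{d+1/20}.\tag{4.1}
$$

*Proof.* Put $E:=L/n$, and let $\vartheta\in(0,1/4)$ be small. By Lemma 2.1(a) and (c), there is a first time $T_\epsilon\le T$ at which
$$
\max_x\,D(x,T_\epsilon;E)/\bar\rho(x,T_\epsilon)=1+\vartheta .
$$
Let $x_*$ be a maximiser. Lemma 2.1(a) and (b) give $T_\epsilon E\asymp1$, that is, $\ell\asymp L$. As $n$ is bounded below, Assumption 2.2 holds. In the rest of the proof, statements about random quantities hold with probability tending to one.

*The case $d\ge2$.* As before, $\hat\tau=\infty$ if $M$ is large, and $\hat\rho-\bar\rho-\mathcal G$ tends to zero uniformly, in probability. By Lemma 3.2(a),
$$
2(d+1)L\operatorname{Var}\mathcal G(x,t)=D(x,t;E)^2+o(1)\le(1+\vartheta)^2\bar\rho(x,t)^2+o(1)\tag{4.2}
$$
for $t\le T_\epsilon$. If $\vartheta$ and $\delta$ are small, it follows that $\mathbb P(\bar\rho+\mathcal G<2\delta)\le\epsilon^{d+1/2}$ at each point. Markov's inequality gives the bound on $\mathfrak m(T_\epsilon)$.

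Now consider the box $|x-x_*|\le\eta$, $(1-\eta)T_\epsilon\le t\le T_\epsilon$. The oscillations of $\bar\rho$ and $\Sigma/T_\epsilon$ on it, and hence that of $D$, vanish as $\eta\to0$, uniformly in $\epsilon$. For each $K$, the box contains $\epsilon^{-(d+1)+o(1)}$ points at mutual distance at least $K\epsilon$. By Lemma 3.2, the values of $\mathcal G$ at these points have correlations at most $\eta$ if $K$ is large.

For small $\eta$, (F3) and the equality in (4.2) yield a point where $\mathcal G\le-(1+\vartheta/2)\bar\rho$. By (2.7), we have $\hat\rho\le-\frac\vartheta4\min\bar\rho$ on a spatial ball of radius $\epsilon/C$ about that point. This proves (4.1).

*The case $d=1$: a deterministic estimate.* We claim that, if $\vartheta$ and $\delta$ are small, then
$$
D_\pm(\tfrac23E)+D_\mp((1+\vartheta)E)\le\bar\rho-4\delta\qquad\text{on }\mathbb T\times[0,T_\epsilon].\tag{4.3}
$$
This follows from Lemma 2.1(a) if $tE$ is below a small constant. Otherwise, Lemma 2.1(b) provides $c_1>0$ and $K>1$, independent of $\vartheta$, such that
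$$
D_\pm(E)\ge c_1,\qquad D_\pm(KE)\ge\bar\rho-c_1/4.
$$
Since $D(E)\le(1+\vartheta)\bar\rho$, we also have $D_\pm(E)\le\bar\rho-c_1/2$ for small $\vartheta$. Concavity now gives
$$
D_\pm(\tfrac23E)\le D_\pm(E)-\frac{c_1}{12K},\qquad D_\mp((1+\vartheta)E)\le(1+\vartheta)D_\mp(E).
$$
The left-hand side of (4.3) is thus at most $(1+\vartheta)^2\bar\rho-c_1/(12K)$, and the claim follows. In particular, Lemma 3.5 applies to all levels $I\le(1+\vartheta)L$. We fix $M>\max\bar\rho+2M_0+2\delta$.

By the choice of $(x_*,T_\epsilon)$, there are controls with $\frac12\|f_\pm\|_{L^2}^2\le L$ and
$$
\sum_\pm Y_\pm[x_*\mp cT_\epsilon,f_\pm](T_\epsilon)\le-(1+\vartheta/2)\,\bar\rho(x_*,T_\epsilon).\tag{4.4}
$$
Since $h\ge0$, subtracting a positive constant from $f_\pm$ can only decrease $Y_\pm$. We may therefore assume $\|f_\pm\|^2_{L^2}=2L$. We take $\varphi_\pm:=f_\pm/\sqrt{2L}$.

*The case $d=1$: the low-density set.* Fix $0<\eta\le\min\{\vartheta,\delta\}$. By Proposition 3.6(b) and a union bound, all points are $((1+\eta)L,\eta)$-regular for both signs. Together with Lemmas 2.5(c) and 3.5, this gives $\hat\tau=\infty$.

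Let $\mathcal B_\pm$ be the set of points that are not $(\frac23L,\delta)$-regular for the sign $\pm$. Proposition 3.6(b) and Markov's inequality give $|\mathcal B_\pm|\le\epsilon^{3/5}$. By (3.6) and (4.3), $\hat\rho(x,t)<\delta$ requires both $x-ct\in\mathcal B_+$ and $x+ct\in\mathcal B_-$. Hence
$$
\mathfrak m(T_\epsilon)\le C|\mathcal B_+||\mathcal B_-|\le C\epsilon^{6/5}.
$$

*The case $d=1$: negative values.* Each $\zeta_\pm$ is a centred Gaussian field with covariance $\exp\{-\epsilon^{-2}\sin^2((x-x')/2)\}$. We apply (F3) to $\epsilon^{-1+o(1)}$ points spaced $\epsilon L$ apart, and find
$$
x_\pm=x_*\mp cT_\epsilon\pm u_\pm,\quad u_\pm\in[0,c\eta T_\epsilon],\qquad\text{with}\quad\zeta_\pm(x_\pm)\ge(1-2\eta)\sqrt{2L}.
$$
The control $f$ provided by the regularity of $x_\pm$ satisfies $\|f\|^2_{L^2}\le2(1+\eta)L$ and $\langle f,f_\pm\rangle\ge2(1-C\eta)L$. Therefore $\|f-f_\pm\|_{L^2}^2\le C\eta L$.

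The characteristics from $x_+$ and $x_-$ meet at a time in $[(1-\eta)T_\epsilon,T_\epsilon]$, within distance $c\eta T_\epsilon$ of $x_*$. If $\eta$ is small, (3.6), (3.9) and (4.4) give $\hat\rho\le-\frac\vartheta4\min\bar\rho$ at the meeting point. By Proposition 3.6(a), $\hat\rho\le-\frac\vartheta8\min\bar\rho$ on a spatial interval of length $\epsilon/L$. This proves (4.1). ∎

We can now state and prove the main result.

**Theorem 4.4 (Sharp threshold for existence and uniqueness).** *Let $d\ge1$, $s>d/2$ and $W\in C^1(\mathbb T^d)$. Let Assumption 1.1 hold, let $\Lambda(T)$ be given by (1.2), and put*
$$
\lambda_\epsilon:=\frac{(4\pi)^{d/2}N\epsilon^d}{\log(1/\epsilon)}.
$$

(a) *If $\liminf\lambda_\epsilon>\Lambda(T)$, there is $c_0>0$ such that, for small $\epsilon$,*
$$
\mathbb P(\tau>T)\ge1-\exp\{-c_0N\epsilon^d\}.
$$
*On the event $\{\tau>T\}$, the model (1.1) has a unique $H^s$-valued mild solution on $[0,T]$, and its density is strictly positive.*

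(b) *If $\limsup\lambda_\epsilon<\Lambda(T)$, then $\mathbb P(\tau>T)\to0$. More generally, $\mathbb P(\tau'\ge T)\to0$, uniformly over all stopping times $\tau'$ up to which (1.1) has a non-negative $L^2$-solution.*

*Proof.* Note that $\lambda_\epsilon\sim n/L$.

(a) Take $\delta$ and $M$ from Proposition 4.2, and let
$$
\tau^\circ:=T\wedge\hat\tau\wedge\inf\{t:\min\hat\rho(t)\le\delta\}.
$$
Since $\mathfrak m(\tau^\circ)=0$, Lemma 4.1 gives $X=\hat X$ up to $\tau_k\wedge\tau^\circ$. In particular, $\delta\le\rho\le M$ up to that time, and (F1) gives
$$
\|\sqrt\rho\|_{H^s}+\|\rho\,\nabla W*\rho\|_{H^s}\le C(1+\|\rho\|_{H^s}).
$$
For fixed $\epsilon$, the BDG and Gronwall inequalities then bound $\mathbb E\sup_{t\le\tau_k\wedge\tau^\circ}\|X\|^2_{H^s}$ independently of $k$. If $k>1/\delta$, the event $\{\tau_k\le\tau^\circ\}$ forces $\|X(\tau_k)\|_{H^s}\ge k$, so its probability vanishes as $k\to\infty$. Thus $\tau>\tau^\circ$ almost surely. By Proposition 4.2, $\tau^\circ=T$ with the required probability.

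(b) Take $T_\epsilon$, $\delta$ and $M$ from Proposition 4.3, and let
$$
\tau'':=\tau'\wedge\hat\tau\wedge T_\epsilon\wedge\inf\{t:\mathfrak m(t)\ge\epsilon^{d+1/10}\}.
$$
If (4.1) holds and $\tau'\ge T$, then $\tau''=T_\epsilon$. Since $\rho\ge0$, we then have $\sup_{t\le\tau''}\|\rho-\hat\rho\|_{L^2}^2\ge\epsilon^{d+1/20}$. Lemma 4.1 and Markov's inequality give
$$
\mathbb P(\tau'\ge T)\le\mathbb P\big((4.1)\text{ fails}\big)+C\epsilon^{1/20}.
$$
The right-hand side tends to zero and does not depend on the solution. Choosing $\tau'=\tau_k\wedge T$ and letting $k\to\infty$ proves the claim about $\tau$. ∎

**Remark 4.5.** Let $N\epsilon^\theta=1$. For $\theta>d$, part (a) applies on every compact time interval on which the noise-free density is positive. This extends [7, Theorem 4.4] and halves the exponent in [8, Theorem 1.1]. For $\theta=d$, part (b) applies for arbitrarily small $T$. Because it covers all non-negative $L^2$-solutions, the failure is caused by the sign of the density and not by the choice of Sobolev norm.

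**Remark 4.6.** Let $\rho_0=\bar\rho$ be constant and $j_0=0$. For $d\ge2$, we find
$$
\Lambda(T)=2(d+1)(1-e^{-\gamma T})/\bar\rho .
$$
For $d=1$, the number $1/\Lambda(T)$ is the infimum of the action needed to reach $-\bar\rho/2$ by time $T$. We can write
$$
J_\pm(y)=\frac1\gamma\int_0^t\frac{(\dot y-\gamma y/2)^2}{\bar\rho+y}\,dr+2\Big\{y(t)-\bar\rho\log\Big(1+\frac{y(t)}{\bar\rho}\Big)\Big\}.
$$
For $t=T$ and $y(r)=-\frac12\bar\rho\,\sinh(\gamma r/2)/\sinh(\gamma T/2)$, the integral vanishes as $T\to\infty$. Hence $\bar\rho\,\Lambda(T)\to(2\log2-1)^{-1}\approx2.59$. The Gaussian formula would give $4$, so in one dimension the multiplicative nature of the noise changes the critical constant.

**Remark 4.7.** Theorem 4.4 makes no claim about the critical case $\lambda_\epsilon\to\Lambda(T)$, nor about the dilute regime $N\epsilon^d\to0$, which Assumption 1.1 excludes.
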